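\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Fin}{\mathrm{FinSet}}
\newcommand{\Lex}{\mathrm{Cat}_{\mathrm{lex}}}
\newcommand{\EXT}{\mathbb{E}\mathrm{xt}}
\newcommand{\MOD}{\mathbb{M}\mathrm{od}}
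\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator*{\colim}{colim}

\title{Artin glueings, non-split extensions and spans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18B25, 18G50, 18D30, 18N10}
\keywords{Artin glueing, topos, pretopos, extension, span, opfibration}

\begin{document}

\begin{abstract}
Faul, Manuell and Siqueira showed that the adjoint split extensions of a topos $\cH$ by a topos $\cN$, with the morphisms that preserve the splitting, form a category equivalent to $\Hom(\cH,\cN)\op$. We remove the splitting from both the morphisms and the objects. For toposes, the whole 2-category of extensions is biequivalent to the bicategory of spans in $\Hom(\cH,\cN)$. Extensions of pretoposes need not split. They correspond to finite-limit-preserving functors $\cH\to\Sh(\cN)$, and their morphisms to spans with representable left leg. Both results are cases of a classification, natural in $\cH$ and $\cN$, of the opfibred extensions of arbitrary finitely complete categories. We also describe all adjoint split extensions of such categories and show that they need not be glueings.
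\end{abstract}

\maketitle

\section{Introduction}

The Artin glueing construction \cite{sga4,wraith} rebuilds a topos $\cG$ from an open subtopos $\cH$, the complementary closed subtopos $\cN$ and a finite-limit-preserving (\emph{lex}) functor $\cH\to\cN$. It can be read as the solution to an extension problem. This was shown for frames by Faul and Manuell \cite{fm} and for toposes by Faul, Manuell and Siqueira \cite{fms}. The main theorem of \cite{fms} is an equivalence, 2-natural in $\cH$ and $\cN$, between $\Hom(\cH,\cN)\op$ and the category of extensions $\cN\to\cG\to\cH$ equipped with a right adjoint splitting. Morphisms are required to preserve this splitting.

The comparison with abelian groups suggests two things that such a theorem leaves out. First, an extension need not split. Second, even a split extension has morphisms which ignore the splitting: the endomorphisms of the trivial extension of $H$ by $N$ form the group $\Hom(H,N)$, and only the identity preserves the chosen section. Morphisms of this kind are noted in both \cite{fm} and \cite{fms}.

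In this paper we account for both phenomena. For toposes we obtain a biequivalence
\[
\{\text{extensions of $\cH$ by $\cN$, all morphisms, all 2-morphisms}\}\;\simeq\;\Span(\Hom(\cH,\cN)).
\]
The theorem of \cite{fms} is its restriction to the spans with invertible right leg. For pretoposes there are extensions with no splitting at all, even when $\cH$ and $\cN$ are toposes. We show that extensions of pretoposes are exactly the glueings along lex functors $\cH\to\Sh(\cN)$, and that their morphisms are again spans (Corollary~\ref{cor:main}).

These results come from one theorem in which $\cH$ and $\cN$ are only assumed to have finite limits and are allowed to vary (Theorem~\ref{thm:main}). It applies to the extensions whose cokernel map is an opfibration in a way compatible with finite limits, a condition which turns out to characterise the glueings. When $\cN$ has a strict initial object, the condition is automatic if $\cG$ is a pretopos. In Section~\ref{sec:adjoint} we show that this fails if either disjoint coproducts or effective quotients are omitted.

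Several earlier results are close to ours. Niefield \cite{niefield} relates non-split extensions to glueing in a general double category, and we claim no novelty for the fact that every extension of toposes is a glueing. Lurie \cite[\S A.8]{lurie} and Shah \cite[\S2]{shah} classify recollements of finitely complete $\infty$-categories. There the splitting is part of the data and morphisms commute with both inverse image functors; in our terms, these morphisms are the spans with invertible \emph{left} leg. Moens' theorem \cite[\S15]{streicher} characterises Artin glueings among bifibrations, and Theorem~\ref{thm:opfib} is a version of it for functors which need not be fibrations. Finally, a glueing of toposes is both a comma and a cocomma object (see \cite[\S4.2]{fms} and compare \cite{rw}). This gives another route to the spans for toposes, in the spirit of the lax matrices of \cite{cdw}. That route depends on the splitting, and we argue differently.

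\section{Background}

We use the axiom of choice and fix a universe in which the categories to be extended are small. We write $\Lex$ for the 2-category of small finitely complete categories, lex functors and natural transformations, and $\Hom(\cH,\cN)$ for the category of lex functors. Toposes are elementary, and fibrations are meant in the equivalence-invariant sense of Street.

\subsection{Kernels, cokernels and extensions}

A lex functor is \emph{zero} if all its values are terminal. We use the 2-kernels and 2-cokernels of \cite[\S3.1]{fms}, dropping the prefix.

\begin{definition}
An \emph{extension} of $\cH$ by $\cN$ is a diagram $\cN\xrightarrow{K}\cG\xrightarrow{E}\cH$ in $\Lex$ such that:
\begin{enumerate}
\item $K$ is a kernel of $E$, that is, an equivalence onto the full subcategory of those $Y$ with $EY$ terminal;
\item $E$ is a cokernel of $K$, that is, for each $\cX$ precomposition with $E$ is an equivalence from $\Hom(\cH,\cX)$ onto the full subcategory of those $R\in\Hom(\cG,\cX)$ with $RK$ zero.
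\end{enumerate}
It is \emph{adjoint} if $E$ has a right adjoint $E_*$ with invertible counit. Two extensions of $\cH$ by $\cN$ are \emph{equivalent} if some equivalence of their middle terms commutes with the kernels and cokernels up to isomorphism.
\end{definition}

We may take $\cX=\Set$ in (2), since any functors under consideration land in a small full subcategory closed under finite limits. The next lemma is proved for toposes in \cite[\S3.1]{fms} by the same argument.

\begin{lemma}\label{lem:coker}
Let $K\colon\cN\to\cG$ be lex and let $0$ be a strict initial object of $\cN$. Then $U=K0$ is subterminal and $(-)\times U\colon\cG\to\cG/U$ is a cokernel of $K$.
\end{lemma}

\begin{proof}
The object $0$ is subterminal, hence so is $U$, and $Kn\times U\cong K(n\times0)\cong U$. If $RK$ is zero, then $RU$ is terminal. So the restriction of $R$ to the full subcategory $\cG/U$ is lex and $RY\cong R(Y\times U)$. Precomposition with $(-)\times U$ is fully faithful because this functor has a fully faithful left adjoint.
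\end{proof}

\subsection{Presheaves and pretoposes}

We identify $\cN$ with the representables in $\Psh(\cN)$. A presheaf $X$ is the colimit of the representables indexed by its category of elements $\cN/X$. A lex functor $S\colon\cN\to\cN'$ has a cocontinuous extension $S_!\colon\Psh(\cN)\to\Psh(\cN')$, given by
\begin{equation}\label{eq:shriek}
(S_!X)(m)=\colim_{(n,\;u\colon m\to Sn)}X(n).
\end{equation}
This colimit is filtered, and so $S_!$ is lex. The construction is pseudofunctorial, and $\sigma\colon S_1\to S_2$ induces $\sigma_!\colon S_{1!}\to S_{2!}$. When $\cN'$ is trivial we obtain the lex functor $\pi_0\colon\Psh(\cN)\to\Set$ which sends $X$ to the set of components of $\cN/X$. We call $X$ \emph{connected} if $\pi_0X$ is a singleton. Since $\pi_0S_!\cong\pi_0$, each $S_!$ preserves connectedness.

A map of presheaves $P\to X$ is \emph{representable} if $n\times_XP$ is representable for every $n\to X$ with $n\in\cN$. Such maps are closed under composition and pullback. By \eqref{eq:shriek}, each map $m\to S_!X$ factors through some $S_!x\colon Sn\to S_!X$. Hence a map into $S_!X$ is representable as soon as its pullbacks along the maps $S_!x$ have representable domain. In particular, $S_!$ preserves representable maps.

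A \emph{pretopos} is a finitely complete category with disjoint finite coproducts and effective quotients of equivalence relations, both stable under pullback. We refer to these two kinds of colimit as \emph{pretopos colimits}. We need the following standard facts (see \cite{elephant}, especially A1.4, A2.1, A4.3 and D1.5).
\begin{itemize}
\item Every topos is a pretopos. Slices of a (pre)topos, and full reflective subcategories with lex reflector, are (pre)toposes.
\item The category $\Sh(\cN)$ of sheaves for the coherent topology on a pretopos $\cN$ consists of the presheaves which send pretopos colimits to limits.
\item (Completeness.) The \emph{models} of a small pretopos, meaning the lex functors to $\Set$ which preserve pretopos colimits, are jointly conservative.
\end{itemize}
Note that a sheaf $X$ is connected, since $\pi_0X\cong X(0)$.

\section{Opfibred extensions}

\subsection{Glueing along a module}

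\begin{definition}
A \emph{module} from $\cH$ to $\cN$ is a lex functor $F\colon\cH\to\Psh(\cN)$. It is \emph{connected} if every $Fh$ is connected. Its \emph{glueing} $\Gl(F)$ has as objects the triples $(n,h,x)$ with $n\in\cN$, $h\in\cH$ and $x\colon n\to Fh$. A morphism $(n,h,x)\to(n',h',x')$ is a pair $(f\colon n\to n',\,g\colon h\to h')$ with $gx=x'f$, where $gx$ abbreviates $F(g)x$.
\end{definition}

Finite limits in $\Gl(F)$ exist and are computed componentwise. We have lex functors
\[
Kn=(n,1,!),\qquad L(n,h,x)=n,\qquad E(n,h,x)=h.
\]
Here $K$ is a kernel of $E$, and $L\dashv K$ with unit $\eta=(\id,!)$. The fibre of $E$ over $h$ is $\cN/Fh$. For each $f\colon n'\to n$ the following square is a pullback.
\begin{equation}\label{eq:vertical}
\begin{tikzcd}
(n',h,xf)\ar[r,"{(f,\id)}"]\ar[d,"\eta"']&(n,h,x)\ar[d,"\eta"]\\
Kn'\ar[r,"Kf"']&Kn
\end{tikzcd}
\end{equation}

\begin{proposition}\label{prop:connected}
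The diagram $\cN\xrightarrow{K}\Gl(F)\xrightarrow{E}\cH$ is an extension if and only if $F$ is connected.
\end{proposition}

\begin{proof}
Suppose $E$ is a cokernel of $K$. Sending $(n,h,x)$ to the component of $x$ defines a natural transformation $1\circ E\to\pi_0F\circ E$, where $1\colon\cH\to\Set$ is the zero functor. It must come from a natural transformation $1\to\pi_0F$. So each $Fh$ has a distinguished component which contains all of its elements.

Conversely, let $F$ be connected. Each fibre $\cN/Fh$ is connected and has pullbacks and equalisers, and is therefore cofiltered. A natural transformation $R_1E\to R_2E$ is constant on each fibre. Naturality at the morphisms $(\id,g)$ then shows that it comes from a unique $R_1\to R_2$.

Now let $R\colon\Gl(F)\to\cX$ be lex with $RK$ zero. By \eqref{eq:vertical}, $R$ inverts every morphism in each fibre. As the fibre over $h$ is cofiltered, the restriction of $R$ to it has a colimit $\overline Rh$ with invertible coprojections. The morphisms $(\id,g)$ make $\overline R$ into a functor with $R\cong\overline RE$, and $\overline R$ preserves the terminal object.

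To see that $\overline R$ preserves pullbacks, it suffices to lift each cospan $g_i\colon h_i\to h_0$ ($i=1,2$) to $\Gl(F)$, since $R$ and $E$ both preserve the pullback of the lifted cospan. Choose elements $x_i\colon n_i\to Fh_i$. As $\cN/Fh_0$ is cofiltered, there are $f_i\colon n\to n_i$ such that $g_1x_1f_1$ and $g_2x_2f_2$ are equal, say to $x_0$. Then the morphisms $(\id,g_i)\colon(n,h_i,x_if_i)\to(n,h_0,x_0)$ form the required lifting.
\end{proof}

\begin{lemma}\label{lem:representable}
The extension given by a connected module $F$ is adjoint if and only if $F$ takes representable values.
\end{lemma}

\begin{proof}
If $F$ lands in $\cN$, put $E_*h=(Fh,h,\id)$. Conversely, $E_*h$ provides a terminal object of the fibre $\cN/Fh$.
\end{proof}

We next recognise these glueings intrinsically.

\begin{definition}
A morphism $E\colon\cG\to\cH$ of $\Lex$ is a \emph{lex opfibration} if it is an opfibration whose opcartesian morphisms are closed under finite limits in the arrow category of $\cG$. An extension is \emph{opfibred} if its cokernel map is a lex opfibration.
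\end{definition}

Equivalently, $E$ is an opfibration for which the functor $(E\downarrow\cH)\to\cG$ sending $(Y,g\colon EY\to h)$ to the codomain of the opcartesian lifting of $g$ is lex.

\begin{theorem}\label{thm:opfib}
A lex functor $E\colon\cG\to\cH$ with kernel $K\colon\cN\to\cG$ is a lex opfibration if and only if there are a module $F$ and an equivalence $\cG\simeq\Gl(F)$ commuting with $K$ and $E$ up to isomorphism. Hence the opfibred extensions are, up to equivalence, the glueings of connected modules.
\end{theorem}

\begin{proof}
In $\Gl(F)$ the morphism $(\id,g)\colon(n,h,x)\to(n,h',gx)$ is an opcartesian lifting of $g$. So the opcartesian morphisms are those inverted by $L$, and these are closed under finite limits.

Conversely, let $E$ be a lex opfibration. For each $Y$ choose an opcartesian lifting $\eta_Y\colon Y\to KLY$ of $EY\to1$. Since $EKn$ is terminal, $\cG(-,Kn)$ inverts opcartesian morphisms. Thus $\eta$ is the unit of an adjunction $L\dashv K$, and $L$ inverts opcartesian morphisms. A finite limit of the $\eta_Y$ is opcartesian with codomain in the kernel, and so $L$ is lex.

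Suppose $v\colon X\to Y$ is inverted by $L$ and $E$. The pullback of $\id_Y\to\eta_Y\leftarrow\eta_X$ in the arrow category is the morphism $X\to Y\times_{KLY}KLX$. It is opcartesian by hypothesis, and isomorphic to $v$ because $Lv$ is invertible. As $Ev$ is invertible, so is $v$. Therefore $(L,E)\colon\cG\to\cN\times\cH$ is conservative and, being lex, also faithful.

Let $F(h)(n)$ be the set of isomorphism classes of objects $Y$ equipped with isomorphisms $LY\cong n$ and $EY\cong h$. By faithfulness we may replace $\cG$ with the equivalent category whose objects are the elements of these sets and whose morphisms are those pairs $(f,g)$ that come from morphisms of $\cG$. For $x\in F(h)(n)$ we have the following.
\begin{enumerate}
\item If $(\id,\id)\colon x\to x'$ is a morphism, then $x=x'$. This is conservativity.
\item For $f\colon n'\to n$ there is a morphism $(f,\id)\colon xf\to x$ such that $(ff',g)\colon z\to x$ is a morphism exactly when $(f',g)\colon z\to xf$ is. If $Y$ represents $x$, take $Y\times_{Kn}Kn'$, which $L$ and $E$ send to $n'$ and $h$.
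\item For $g\colon h\to h'$ there is a morphism $(\id,g)\colon x\to gx$ such that $(f,g'g)\colon x\to z$ is a morphism exactly when $(f,g')\colon gx\to z$ is. Take an opcartesian lifting of $g$.
\end{enumerate}
Together these show that $(f,g)\colon x\to x'$ is a morphism if and only if $gx=x'f$. In particular, $xf$ and $gx$ are determined by the existence of the morphisms in (2) and (3), so both operations are functorial. The composite $xf\to x\to gx$ gives $g(xf)=(gx)f$. Thus $F$ is a functor $\cH\to\Psh(\cN)$, and $\cG$ is its category of triples $(n,h,x)$.

It remains to see that $F$ is lex. The set $F(1)(n)$ has the single element represented by $Kn$, which also gives the compatibility with $K$. Let $h$ be the pullback of a cospan $(h_i)$ and let $x_i\in F(h_i)(n)$ be a compatible family. The pullback of the objects $(n,h_i,x_i)$ is preserved by $L$ and $E$, so it has the form $(n,h,x)$ with $x$ projecting to the $x_i$. Any other such element $x'$ gives a cone and hence a morphism $(\id,\id)\colon x'\to x$, so that $x'=x$.

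The last assertion now follows from Proposition~\ref{prop:connected}.
\end{proof}

\subsection{Extensions of pretoposes}

\begin{proposition}\label{prop:pretopos}
If $U$ is a subterminal object of a pretopos $\cG$, then $E=(-)\times U\colon\cG\to\cG/U$ is a lex opfibration. Consequently, an extension whose middle term is a pretopos is opfibred if and only if its kernel has a strict initial object.
\end{proposition}

\begin{proof}
View $\cG/U$ as a full subcategory of $\cG$ and take $g\colon Y\times U\to h$ in it. Let $\rho$ be the relation on $Y+h$ which is the union of the diagonal and the kernel pair of the split epimorphism $[g,\id]\colon(Y\times U)+h\to h$. Consider a model $M$.
\begin{itemize}
\item If $MU$ is empty, then so is $Mh$, and $M\rho$ is the diagonal of $MY$.
\item If $MU$ is a singleton, then $M\rho$ is the kernel pair of $[Mg,\id]\colon MY+Mh\to Mh$.
\end{itemize}
By completeness, $\rho$ is an equivalence relation. Let $Y'$ be its quotient. A map $[u,v]\colon Y+h\to Z$ coequalises $\rho$ if and only if the restriction of $u$ to $Y\times U$ is $vg$. So $Y'$ is the pushout of $Y\leftarrow Y\times U\to h$ and depends functorially on $(Y,g)$.

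The map $MY\to MY'$ is invertible in the first case above, and $Mh\to MY'$ is invertible in the second. In both cases $M$ inverts $h\to Y'\times U$, and $(Y,g)\mapsto MY'$ is lex. By completeness, $EY'\cong h$ and $(Y,g)\mapsto Y'$ is lex. The universal property of the pushout now says that $Y\to Y'$ is an opcartesian lifting of $g$.

For the second statement, one direction follows from Lemma~\ref{lem:coker}. In the other, the kernel is a reflective subcategory of $\cG$ with lex reflector $L$, and so is a pretopos.
\end{proof}

\begin{remark}\label{rem:agree}
By Lemma~\ref{lem:coker}, the cokernel in $\Lex$ of a lex functor between (pre)toposes is a (pre)topos. The kernel of this cokernel is also one, as it has a lex reflector. So the extensions in the 2-category of (pre)toposes and lex functors are exactly the extensions in $\Lex$ whose three terms are (pre)toposes. All of them are opfibred.
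\end{remark}

\begin{theorem}\label{thm:pretopos}
Let $\cH$ and $\cN$ be pretoposes. An extension of $\cH$ by $\cN$ has a pretopos as its middle term if and only if it is equivalent to the glueing of a lex functor $F\colon\cH\to\Sh(\cN)$. If $\cH$ and $\cN$ are toposes, this glueing is a topos if and only if $F$ takes representable values.
\end{theorem}

\begin{proof}
Let $F$ take values in sheaves, so that it is connected. The inclusion $\cN\to\Sh(\cN)$ preserves pretopos colimits. Hence the conservative functor $\Gl(F)\to\cN\times\cH$ creates these colimits as well as finite limits. Disjointness, effectiveness and stability each assert that a canonical map is invertible, so $\Gl(F)$ inherits them from $\cN\times\cH$.

Conversely, by Proposition~\ref{prop:pretopos} and Theorem~\ref{thm:opfib} we may assume that the middle term is $\Gl(F)$ for a connected module $F$. Let $(n_i)$ be a finite discrete diagram or an equivalence relation in $\cN$, with colimit $n$, and let $x_i\colon n_i\to Fh$ be a cocone. We must show that it factors uniquely through $n$.

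The objects $(n_i,h,x_i)$, with identities in the second component of each morphism, form a diagram of the same kind in the pretopos $\Gl(F)$. Its colimit is preserved by the left adjoint $L$. It is also preserved by $E$, by Lemma~\ref{lem:coker} and stability. So it has the form $(n,h',x')$, where $h'$ is the colimit of the constant diagram at $h$. Let $\nabla\colon h'\to h$ be the codiagonal. Then $\nabla x'\colon n\to Fh$ is a factorisation of the $x_i$. Any factorisation $x$ gives a cocone with vertex $(n,h,x)$, and the induced morphism out of $(n,h',x')$ must be $(\id,\nabla)$. Hence $x=\nabla x'$, and $Fh$ is a sheaf.

If $\Gl(F)$ is a topos, then $E\cong(-)\times U$ has the fully faithful right adjoint $(-)^U$ and Lemma~\ref{lem:representable} applies. The converse is Wraith's theorem that the glueing of a lex functor between toposes is a topos \cite{wraith}.
\end{proof}

\begin{example}\label{ex:nonsplit}
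Since $\Sh(\Fin)\simeq\Set$, the pretopos extensions of $\cH$ by $\Fin$ are the glueings of lex functors $\cH\to\Set$. Let $\cH$ be a small topos of sets and functions which contains an infinite set, and let $F$ be the inclusion. Then $\Gl(F)$ consists of the functions $n\to h$ with $n$ finite.

A lex section of $E$ would give a lex functor $R\colon\cH\to\Fin$ with a natural transformation $R\to F$. Naturality at the points $1\to h$ makes $Rh\to h$ surjective, which is impossible for infinite $h$. So this extension of one topos by another has no splitting in $\Lex$, adjoint or otherwise.
\end{example}

\section{The 2-category of extensions}

\subsection{Morphisms of extensions}

\begin{definition}
The 2-category $\EXT$ has the opfibred extensions as objects. A morphism consists of lex functors $S$, $\Psi$ and $T$ as in the diagram
\[
\begin{tikzcd}
\cN\ar[r,"K"]\ar[d,"S"']&\cG\ar[r,"E"]\ar[d,"\Psi"]&\cH\ar[d,"T"]\\
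\cN'\ar[r,"K'"']&\cG'\ar[r,"E'"']&\cH'
\end{tikzcd}
\]
together with isomorphisms $\alpha\colon K'S\to\Psi K$ and $\beta\colon E'\Psi\to TE$. A 2-morphism consists of natural transformations $\sigma\colon S_1\to S_2$, $\psi\colon\Psi_1\to\Psi_2$ and $\tau\colon T_1\to T_2$ with
\[
\psi K\circ\alpha_1=\alpha_2\circ K'\sigma\qquad\text{and}\qquad\beta_2\circ E'\psi=\tau E\circ\beta_1.
\]
Composition is by pasting. We write $\EXT(\cH,\cN)$ for the sub-2-category of extensions of $\cH$ by $\cN$ in which $S$, $T$, $\sigma$ and $\tau$ are identities.
\end{definition}

From now on $F$ is a connected module from $\cH$ to $\cN$, and $F'$ is one from $\cH'$ to $\cN'$.

\begin{lemma}\label{lem:normal}
Up to an invertible 2-morphism with $\sigma$ and $\tau$ identities, each morphism $\Gl(F)\to\Gl(F')$ has $\beta=\id$. The morphisms with $\beta=\id$ correspond to tuples $(S,T,Q,q,c)$, where $Q\colon\Gl(F)\to\cN'$ is lex and
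\[
SL\xleftarrow{\;q\;}Q\xrightarrow{\;c\;}F'TE
\]
are natural transformations with $qK$ invertible. The 2-morphisms between them correspond to triples $(\sigma,\tau,\kappa\colon Q_1\to Q_2)$ with
\begin{equation}\label{eq:kappa}
q_2\kappa=\sigma L\circ q_1\qquad\text{and}\qquad c_2\kappa=F'\tau E\circ c_1.
\end{equation}
\end{lemma}

\begin{proof}
Transporting the second component of $\Psi$ along $\beta$, we may write $\Psi Y=(QY,TEY,c_Y)$. This functor is lex exactly when $Q$ is. Since $T1$ is terminal, $\alpha^{-1}$ amounts to an isomorphism $QK\to S$. Natural transformations $QK\to S$ correspond bijectively to natural transformations $q\colon Q\to SL$ through the formula $q_Y=q_{KLY}\circ Q\eta_Y$.

In a 2-morphism, compatibility with $\beta$ says that $\psi=(\kappa,\tau E)$ for some $\kappa$. The second equation of \eqref{eq:kappa} says that the components of $\psi$ are morphisms of $\Gl(F')$. Compatibility with $\alpha$ is the first equation whiskered with $K$, which by the bijection above is equivalent to the first equation itself.
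\end{proof}

Our aim is to descend the span in this lemma from $\Gl(F)$ to $\cH$.

\begin{definition}
The bicategory $\MOD$ has the connected modules as objects. A morphism $F\to F'$ consists of lex functors $S\colon\cN\to\cN'$ and $T\colon\cH\to\cH'$ and a span
\[
S_!F\xleftarrow{\;a\;}P\xrightarrow{\;b\;}F'T
\]
of modules from $\cH$ to $\cN'$ in which the components of the \emph{left leg} $a$ are representable. A 2-morphism is a triple $(\sigma,\tau,\pi\colon P_1\to P_2)$ with
\begin{equation}\label{eq:pi}
a_2\pi=\sigma_!F\circ a_1\qquad\text{and}\qquad b_2\pi=F'\tau\circ b_1.
\end{equation}
The composite of $(S,T,P)\colon F\to F'$ and $(S',T',P')\colon F'\to F''$ is
\[
\bigl(S'S,\;T'T,\;S'_!P\times_{S'_!F'T}P'T\bigr).
\]
We write $\MOD(\cH,\cN)$ for the part in which $S$, $T$, $\sigma$ and $\tau$ are identities.
\end{definition}

The left leg of the composite is a pullback of $a'T$ followed by $S'_!a$, and so is representable. As for ordinary spans, the associativity and unit constraints come from the universal property of pullbacks, which the functors $S_!$ preserve.

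Given a morphism $(S,T,P,a,b)$, define $Q$ by the following pullback of functors $\Gl(F)\to\Psh(\cN')$, where $\xi_{(n,h,x)}=S_!x$.
\begin{equation}\label{eq:Q}
\begin{tikzcd}
Q\ar[r,"p"]\ar[d,"q"']&PE\ar[d,"aE"]\\
SL\ar[r,"\xi"']&S_!FE
\end{tikzcd}
\end{equation}
Then $Q$ is lex, as a pullback of lex functors, and it lands in $\cN'$ because $a$ is representable. Moreover, $qK$ is invertible because $P1$ and $S_!F1$ are terminal. Putting $c=bE\circ p$ in Lemma~\ref{lem:normal} gives a morphism of extensions $\Gamma(S,T,P,a,b)$, whose middle component is
\[
\Psi(n,h,x)=\bigl(Sn\times_{S_!Fh}Ph,\;Th,\;b_hp\bigr).
\]
A 2-morphism $(\sigma,\tau,\pi)$ induces a map $\kappa$ between the pullbacks, and this satisfies \eqref{eq:kappa}.

\begin{lemma}
With $\Gamma(F)=(\cN\to\Gl(F)\to\cH)$, these assignments form a pseudofunctor $\Gamma\colon\MOD\to\EXT$.
\end{lemma}

\begin{proof}
Consider two composable morphisms of $\MOD$. Since $S'_!$ is lex, composing before or after applying $\Gamma$ gives a functor whose first component at $(n,h,x)$ is a limit of
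\[
S'Sn\to S'_!S_!Fh\leftarrow S'_!Ph\to S'_!F'Th\leftarrow P'Th.
\]
The canonical isomorphism between the two limits commutes with the outer projections, so by Lemma~\ref{lem:normal} it is a 2-morphism. This is the compositor. For an identity span $q$ is invertible, which gives the unitor. Each naturality and coherence axiom compares two maps into a limit which have the same projections.
\end{proof}

\subsection{The biequivalence}

The next two lemmas show that $P$ is determined by $Q$, and that every $Q$ arises from some $P$.

\begin{lemma}\label{lem:kan}
In the pullback \eqref{eq:Q}, $p$ exhibits $P$ as the left Kan extension of $Q$ along $E$. That is, for any functor $R\colon\cH\to\Psh(\cN')$, each natural transformation $Q\to RE$ equals $dE\circ p$ for a unique $d\colon P\to R$.
\end{lemma}

\begin{proof}
As $S_!$ is cocontinuous, the maps $\xi_{(n,h,x)}$ exhibit $S_!Fh$ as the colimit of $SL$ over the fibre $\cN/Fh$. Colimits of presheaves are stable under pullback, so $p$ exhibits $Ph$ as the colimit of $Q$ over the same fibre. A natural transformation $Q\to RE$ restricts to a cocone on this fibre and so determines $d_h\colon Ph\to Rh$. Its naturality at the morphisms $(\id,g)$ gives the naturality of $d$.
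\end{proof}

\begin{lemma}\label{lem:descent}
Let $S\colon\cN\to\cN'$ and $Q\colon\Gl(F)\to\cN'$ be lex, and let $q\colon Q\to SL$ be such that $qK$ is invertible. Then there are a module $P$, a map $a\colon P\to S_!F$ with representable components and a map $p\colon Q\to PE$ for which \eqref{eq:Q} is a pullback.
\end{lemma}

\begin{proof}
Applying $Q$ to \eqref{eq:vertical} and using that $qK$ is invertible, we find that
\begin{equation}\label{eq:cartesian}
\begin{tikzcd}[column sep=large]
Q(n',h,xf)\ar[r,"{Q(f,\id)}"]\ar[d,"q"']&Q(n,h,x)\ar[d,"q"]\\
Sn'\ar[r,"Sf"']&Sn
\end{tikzcd}
\end{equation}
is a pullback. For $m\in\cN'$ and $u\colon m\to Sn$ put
\[
P_{n,u}(h)=\{(x,s)\mid x\colon n\to Fh,\ \ s\colon m\to Q(n,h,x),\ \ qs=u\}.
\]
This is a functor of $h$, with $g$ acting by $(x,s)\mapsto(gx,Q(\id,g)s)$.

We claim that $P_{n,u}$ is lex. If $h$ is terminal, then $x$ is unique and $q$ is invertible, so $P_{n,u}(h)$ is a singleton. If $h$ is the pullback of a cospan $(h_i)$, then elements $x$ correspond to compatible families $(x_i)$, and $(n,h,x)$ is the pullback of the $(n,h_i,x_i)$. Since $Q$ preserves this pullback, liftings $s$ of $u$ correspond to compatible families of liftings. This proves the claim.

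Suppose $f\colon n'\to n$ and $u'\colon m\to Sn'$ satisfy $Sf\circ u'=u$. By \eqref{eq:cartesian}, the liftings $s$ of $u$ to $Q(n,h,x)$ are in bijection with the liftings $s'$ of $u'$ to $Q(n',h,xf)$. This gives transition maps $(x,s)\mapsto(xf,s')$, which are functorial in $f$ and natural in $h$ by the uniqueness of $s'$. Define
\[
(Ph)(m)=\colim_{(n,\;u\colon m\to Sn)}P_{n,u}(h),
\]
with morphisms $m'\to m$ acting by precomposition on $u$ and $s$. The colimit is filtered, so $P$ is a module. By \eqref{eq:shriek}, forgetting $s$ defines $a\colon P\to S_!F$.

Let $p\colon Q(n,h,x)\to Ph$ send $s\colon m\to Q(n,h,x)$ to the class of $(x,s)\in P_{n,qs}(h)$. It is natural at $(f,\id)$ by the definition of the transition maps and at $(\id,g)$ by the definition of the action of $g$. It makes \eqref{eq:Q} commute.

Now fix $(n,h,x)$ and $u\colon m\to Sn$. Filtered colimits commute with pullbacks. So the fibre of $a_h$ over $\xi(u)$ is the filtered colimit, over all $(f,u')$ with $Sf\circ u'=u$, of the sets of liftings of $u'$ to $Q(n',h,xf)$. Every transition map of this diagram is a bijection. Hence $p$ maps the fibre of $q$ over $u$ bijectively onto the fibre of $a_h$ over $\xi(u)$, and \eqref{eq:Q} is a pullback. In particular, the pullback of $a_h$ along each $S_!x$ has representable domain, and so $a_h$ is representable.
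\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The pseudofunctor $\Gamma\colon\MOD\to\EXT$ is a biequivalence. It commutes with the projections to $\Lex\times\Lex$, and for all finitely complete $\cH$ and $\cN$ it restricts to a biequivalence
\[
\MOD(\cH,\cN)\simeq\EXT(\cH,\cN).
\]
\end{theorem}

\begin{proof}
By construction $\Gamma$ leaves $S$, $T$, $\sigma$ and $\tau$ unchanged. We keep these fixed in each step below, which proves both biequivalences at once.

By Theorem~\ref{thm:opfib}, each object of $\EXT(\cH,\cN)$ is equivalent in $\EXT(\cH,\cN)$ to some $\Gamma(F)$.

A morphism $\Gamma(F)\to\Gamma(F')$ is isomorphic to one given by a tuple $(S,T,Q,q,c)$ as in Lemma~\ref{lem:normal}. Lemma~\ref{lem:descent} supplies $P$, $a$ and $p$, and Lemma~\ref{lem:kan} supplies $b\colon P\to F'T$ with $c=bE\circ p$. So the morphism is isomorphic to $\Gamma(S,T,P,a,b)$.

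Finally, let $(\sigma,\tau,\kappa)$ be a 2-morphism between the images of two spans. A map $\pi$ which induces $\kappa$ must satisfy $\pi E\circ p_1=p_2\kappa$, and by Lemma~\ref{lem:kan} exactly one $\pi\colon P_1\to P_2$ satisfies this equation. Using \eqref{eq:kappa} we compute
\begin{align*}
(a_2\pi)E\circ p_1&=\xi_2q_2\kappa=\xi_2\circ\sigma L\circ q_1=\sigma_!FE\circ\xi_1q_1=(\sigma_!F\circ a_1)E\circ p_1,\\
(b_2\pi)E\circ p_1&=c_2\kappa=F'\tau E\circ c_1=(F'\tau\circ b_1)E\circ p_1.
\end{align*}
The uniqueness in Lemma~\ref{lem:kan} now gives \eqref{eq:pi}. The map induced by $(\sigma,\tau,\pi)$ has the same composites with $p_2$ and $q_2$ as $\kappa$ does, and so equals $\kappa$. Thus $\Gamma$ is bijective on 2-morphisms.
\end{proof}

\begin{corollary}\label{cor:main}
Consider extensions of $\cH$ by $\cN$, with all morphisms and 2-morphisms that are the identity on $\cH$ and $\cN$.
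\begin{enumerate}
\item In the 2-category of pretoposes and lex functors, they form a 2-category biequivalent to the bicategory of spans in $\Hom(\cH,\Sh(\cN))$ whose left leg has representable components.
\item In the 2-category of toposes and lex functors, they form a 2-category biequivalent to $\Span(\Hom(\cH,\cN))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Remark~\ref{rem:agree} and Theorem~\ref{thm:pretopos} identify the objects, so we need only identify the apexes $P$. For (1), a matching family in $Ph$ on a cover of $n$ has a unique amalgamation $x$ in $Fh$. It is then a matching family in the representable sheaf $n\times_{Fh}Ph$, and so has a unique amalgamation in $Ph$. Hence $Ph$ is a sheaf. For (2), a map into a representable presheaf is representable if and only if its domain is.
\end{proof}

\subsection{Morphisms which preserve adjoints}

\begin{proposition}\label{prop:legs}
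Suppose $F$ and $F'$ take representable values and let $(S,\Psi,T)$ be the morphism given by a span $SF\xleftarrow{a}P\xrightarrow{b}F'T$.
\begin{enumerate}
\item The mate $\Psi E_*\to E'_*T$ of $\beta$ is invertible if and only if $b$ is.
\item The mate $L'\Psi\to SL$ of $\alpha^{-1}$ is invertible if and only if $a$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Psi E_*h\cong(Ph,Th,b_h)$, and the first mate is $(b_h,\id)$. The second mate is $q$. Its components are pullbacks of those of $a$, and its component at $E_*h$ is $a_h$.
\end{proof}

We say that a morphism of adjoint extensions \emph{preserves the splitting} if the mate in (1) is invertible. For fixed toposes $\cH$ and $\cN$ these are the morphisms of \cite[\S4.1]{fms}. The spans with invertible right leg in a category form a bicategory biequivalent to the opposite of that category. So Corollary~\ref{cor:main}(2) restricts to the equivalence with $\Hom(\cH,\cN)\op$ proved in \cite{fms}.

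\begin{example}
The trivial extension of toposes $\cN\to\cN\times\cH\to\cH$ is the glueing of the zero functor, which is terminal in $\Hom(\cH,\cN)$. Its category of endomorphisms is therefore equivalent to $\Hom(\cH,\cN)$. The functor $P$ acts by $(n,h)\mapsto(n\times Ph,h)$, and composition is the cartesian product. Just as for abelian groups, the splitting is preserved only when $P$ is zero.
\end{example}

\section{Functoriality}

Theorem~\ref{thm:main} is a biequivalence over $\Lex\times\Lex$, and in this sense the classification is natural in $\cH$ and $\cN$. We now check that this agrees with the usual action of $\mathrm{Ext}$ by pushout and pullback, understood in the bicategorical sense. For lex functors $S\colon\cN\to\cN'$ and $T\colon\cH\to\cH'$, consider the following morphisms of $\MOD$.
\[
\iota_F=(S,\Id,S_!F,\id,\id)\colon F\to S_!F,\qquad
\varpi_{F'}=(\Id,T,F'T,\id,\id)\colon F'T\to F'.
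\]

\begin{theorem}\label{thm:natural}
Opfibred extensions are stable under pushout along $S$ and pullback along $T$ in $\Lex$, the universal squares being given by $\Gamma(\iota_F)$ and $\Gamma(\varpi_{F'})$. Under $\Gamma$, the induced pseudofunctors
\[
\EXT(\cH,\cN)\to\EXT(\cH,\cN')\leftarrow\EXT(\cH',\cN')
\]
act on modules, spans and 2-morphisms by $S_!\circ(-)$ and $(-)\circ T$ respectively.
\end{theorem}

\begin{proof}
The category $\Gl(F'T)$ is the strict pullback of the isofibration $\Gl(F')\to\cH'$ along $T$, and so it is also the bicategorical pullback.

For the pushout, regard $\cX\in\Lex$ as the middle term of the extension $\cX\to\cX\to1$, which is the glueing of the terminal module. The category of morphisms from $\Gamma(F)$ to this extension is equivalent to $\Hom(\Gl(F),\cX)$. So by Theorem~\ref{thm:main}, $\Hom(\Gl(F),\cX)$ is equivalent to the category of lex functors $R\colon\cN\to\cX$ equipped with a representable map of modules $P\to R_!F$. Restriction along $K$ corresponds to the projection onto $R$.

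In the same way, $\Hom(\Gl(S_!F),\cX)$ is equivalent to the category of lex functors $R'\colon\cN'\to\cX$ equipped with a representable map $P\to R'_!S_!F\cong(R'S)_!F$. Composition with $\iota_F$ sends $(R',P)$ to $(R'S,P)$. This exhibits $\Hom(\Gl(S_!F),\cX)$ as the pullback of $\Hom(\Gl(F),\cX)$ and $\Hom(\cN',\cX)$ over $\Hom(\cN,\cX)$, as required.

Finally, for a span $F_1\leftarrow P\to F_2$ the composition formula gives a canonical isomorphism $\iota_{F_2}\circ P\cong(S_!P)\circ\iota_{F_1}$, natural in $P$. So $S_!P$ is the morphism induced between the pushouts, and likewise for 2-morphisms. For pullbacks we use $P'\circ\varpi_{F'_1}\cong\varpi_{F'_2}\circ(P'T)$ in the same way.
\end{proof}

\begin{remark}
Restrict to toposes and to morphisms which preserve the splitting, so that we may take $b=\id$. Then $\MOD$ becomes the 2-category whose morphisms are triples $(S,T,a\colon F'T\to SF)$ and whose 2-morphisms are pairs $(\sigma,\tau)$ with $a_2\circ F'\tau=\sigma F\circ a_1$.

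Now fix $\cH$. The projection onto the kernel is locally a discrete opfibration and has the opcartesian morphisms $\iota_F$. After reversing 1- and 2-morphisms it is therefore a 2-fibration in the sense of \cite{buckley}. Its fibres are the categories $\Hom(\cH,\cN)\op$, on which $S$ and $\sigma$ act by whiskering. This is a fibrational description of the 2-functor $\mathrm{Ext}(\cH,-)$ of the kind sought in \cite[\S5]{fms}.
\end{remark}

\section{Adjoint extensions which are not glueings}\label{sec:adjoint}

One might hope that every extension in $\Lex$ is opfibred, so that Theorem~\ref{thm:main} would need no hypothesis. This is false even for adjoint extensions of one topos by another. To see why, we describe all adjoint extensions by means of the Grothendieck construction. The only point which is not standard is the form taken by the cokernel condition.

\begin{definition}
An \emph{action} of $\cH$ on $\cN$ is a pseudofunctor $\Phi\colon\cH\op\to\Lex$ with an equivalence $\cN\simeq\Phi(1)$, such that each reindexing functor $h^*\colon\cN\to\Phi(h)$ has trivial cokernel. That is, a lex functor $R$ out of $\Phi(h)$ is zero whenever $Rh^*$ is.

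A morphism of actions is a pseudonatural transformation together with an isomorphism between its component at $1$ and $\Id_\cN$. A 2-morphism is a modification compatible with these isomorphisms.
\end{definition}

If $\cN$ has a strict initial object, then by Lemma~\ref{lem:coker} the condition says that each $h^*0$ is strict initial. A lex functor $F\colon\cH\to\cN$ corresponds below to the action $h\mapsto\cN/Fh$.

\begin{theorem}\label{thm:adjoint}
For finitely complete $\cH$ and $\cN$, the Grothendieck construction is a biequivalence from the actions of $\cH$ on $\cN$ to the adjoint extensions of $\cH$ by $\cN$ in $\Lex$, with the morphisms that preserve the splitting.
\end{theorem}

\begin{proof}
Let $E\colon\cG\to\cH$ be lex with a fully faithful right adjoint $E_*$. Then $E$ is a fibration, the cartesian lifting of $h\to EY$ being $Y\times_{E_*EY}E_*h\to Y$. Its fibre $\Phi(h)$ is the full subcategory of $\cG/E_*h$ on the maps inverted by $E$, so the fibres and reindexing functors are lex.

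Conversely, the total category of $\Phi\colon\cH\op\to\Lex$ has finite limits \cite[\S8]{streicher}. The limit of a diagram $(k_i,y_i)$ is $(k,\lim p_i^*y_i)$, where $p_i\colon k\to k_i$ is the limit in $\cH$. The projection is lex and has the fully faithful right adjoint $h\mapsto(h,1)$. These descriptions show that a functor over $\cH$ is lex and commutes with $E_*$ exactly when it is cartesian and fibrewise lex. So it remains to prove that $E$ is a cokernel of $K\colon\Phi(1)\to\cG$ if and only if $\Phi$ is an action.

Suppose $\Phi$ is an action and let $R\colon\cG\to\cX$ be lex with $RK$ zero. The induced lex functor $\Phi(h)\to\cX/RE_*h$ sends $h^*n=Kn\times E_*h$ to a terminal object, and so is zero. Thus $R$ inverts the unit of $E\dashv E_*$, and $R\cong(RE_*)E$. Precomposition with $E$ is fully faithful because $E_*$ is.

Suppose now that $E$ is a cokernel of $K$ and let $R\colon\Phi(h)\to\cX$ be lex with $Rh^*$ zero. To show that $R$ is zero we may compose with representables and assume $\cX=\Set$. Define $\widetilde R\colon\cG\to\Set$ by
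\[
\widetilde R(k,y)=\coprod_{g\colon h\to k}R(g^*y).
\]
This functor is lex. Indeed, maps $g\colon h\to\lim k_i$ correspond to compatible families $(g_i)$, and $R(g^*\lim p_i^*y_i)\cong\lim R(g_i^*y_i)$. Moreover, $\widetilde RK\cong Rh^*$ is zero. So $\widetilde R$ factors through $E$ and inverts $(h,y)\to(h,1)$. The summand at $g=\id_h$ shows that $Ry\cong R1\cong1$.
\end{proof}

The following examples show that Proposition~\ref{prop:pretopos} needs both effective quotients and disjoint coproducts. In each of them $\cH=\Fin$ and the kernel has a strict initial object.

\begin{example}
Let $\Phi(h)$ be the power set of $h$, so that $\cN=\{0<1\}$. The middle term is the category of finite sets equipped with a subset. It is a quasitopos, and is coherent with disjoint coproducts. The left adjoint of $K$ sends $A\subseteq h$ to $1$ exactly when $A$ is non-empty. It does not preserve the equaliser of the two automorphisms of $2\subseteq2$, so this adjoint extension is not a glueing.
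\end{example}

\begin{example}
Let $\cX$ be a topos and let $\cN\subsetneq\cX$ be a full replete subcategory which contains $0$ and is closed under finite limits. Put $\Phi(\emptyset)=\cX$ and $\Phi(h)=\cN$ otherwise, with identities and the inclusion as reindexing functors. The middle term is the full subcategory of $\Fin\times\cX$ on those $(h,y)$ with $h$ empty or $y\in\cN$.

Suppose this were the glueing of a module $F$. Then $F\emptyset$ would be a subterminal object of $\cN$ by Lemma~\ref{lem:representable}, and the reindexing functor $\cN\to\cN/F\emptyset$ would be essentially surjective. This contradicts $\cN\neq\cX$.

Take $\cX=\Fin$ and let $\cN$ consist of the sets with at most one element. The middle term is then closed in $\Fin^2$ under finite limits, subobjects and quotients, so it is coherent with effective quotients.

Alternatively, take any topos $\cX$ for which the canonical functor $\Fin\to\cX$ is fully faithful but not an equivalence, and let $\cN$ be its essential image. We obtain an adjoint extension of $\Fin$ by $\Fin$ which is not a glueing, and from which $\cX$ can be recovered as the fibre over $\emptyset$. So a classification of all extensions of $\Fin$ by $\Fin$ in $\Lex$ has to distinguish all such toposes.
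\end{example}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:adjoint} classify the opfibred and the adjoint extensions, and the former include all extensions of toposes and pretoposes. They do not exhaust the extensions in $\Lex$. If $u$ is an atom of the five-element non-distributive modular lattice $M_3$, then ${\uparrow}u\to M_3\to{\downarrow}u$ is an extension of neither kind. We do not classify such extensions here.
\end{remark}

\end{document}
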